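\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Hardware Scaling Law for Massive MIMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A massive multiple-input multiple-output (MIMO) base station can trade the quality of its antenna branches for their number. Bj\"ornson, Matthaiou, and Debbah quantified this tradeoff by a scaling law for an uplink with phase drifts, distortion noise, and amplified receiver noise. Their proof evaluates every moment in the signal-to-interference-and-noise ratio (SINR) and follows each term as the array grows. This paper replaces that analysis by two elementary estimates at a single antenna. One gives the strength of the channel estimate. The other shows that all fourth-order effects of the hardware together change the effective noise by at most a factor of two. The same argument proves that the law is sharp, and identifies a correction that is needed when a pilot sequence ends in zeros.
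\end{abstract}

\section{Introduction}

Massive MIMO base stations (BSs) serve their users with a large number $N$ of antennas \cite{Marzetta}. Such arrays are only affordable if each branch is cheap, and it was anticipated early that the resulting imperfections would average out \cite{Larsson}. For additive distortions, \cite{Additive} confirmed this by showing that their variance may grow as $\sqrt N$.

The main result of Bj\"ornson, Matthaiou, and Debbah \cite[Corollary~2]{Source} treats three imperfections jointly. Let the distortion and receiver noise variances grow as $N^{\tau_1}$ and $N^{\tau_2}$, and let the phase-drift variance be $\delta_0(1+\tau_3\ln N)$. The result states that, after $B$ pilot symbols, the SINR of maximum ratio combining (MRC) at time $t$ has a non-zero limit if
\begin{equation}\label{eq:original}
\max(\tau_1,\tau_2)+\frac{\delta_0(t-B)}{2}\,\tau_3\le\frac12 .
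\end{equation}
The proof in \cite{Source} inserts the scaled parameters into four closed-form expectations, whose derivation is omitted, and inspects the order of the resulting terms. The journal version \cite{Journal} supplies the derivations, for a wider model with unequal antenna gains and common oscillators that is not considered here. It is the closest earlier work. The variants in \cite{Circuit,Downlink} take the same route, and we know of no simpler proof.

This paper shows that the fourth-order moments need not be evaluated or followed asymptotically. Each lies between a product of second-order moments and twice that product, so the SINR has the form familiar from ideal hardware \cite{Ngo,Hoydis} up to one factor in $[1,2]$. What remains is a bound on $B\times B$ covariance matrices, which holds uniformly in the hardware parameters. No result from \cite{Source,Journal} is used, and the only fourth-order fact needed is that $\E\{|h|^4\}=2\lambda^2$ for a scalar $h\sim\mathcal{CN}(0,\lambda)$.

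We obtain \eqref{eq:original} as a necessary and sufficient condition for every user whose last pilot symbol is non-zero. For other users, \eqref{eq:original} is not sufficient in general (see Section~\ref{sec:examples}). The exact condition, which we prove for all non-zero pilot sequences, has the time of the user's last non-zero pilot symbol in place of $B$.

\section{System Model}

The model is that of \cite{Source}. There are $L$ cells with $K$ single-antenna user equipments (UEs) each. We fix one BS, label all UEs by $u=1,\ldots,LK$, and let UE~1 be the one to be detected. At the times $s=1,\ldots,B$, UE $u$ sends deterministic pilot symbols $x_u(s)$ with $|x_u(s)|^2\le p_u$, collected in the vector $\vect x_u$. At the data time $t>B$, it sends a symbol of average power $p_u>0$. The pilots are arbitrary, except that $\vect x_1\neq\vect 0$, without which the MRC filter would be zero. We define
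\[
b\triangleq\max\{s\le B: x_1(s)\ne0\}.
\]

The channels and imperfections are independent and identically distributed over the $N$ antennas, so it suffices to describe one antenna. Its channels $h_u\sim\mathcal{CN}(0,\lambda_u)$, $\lambda_u>0$, are independent and constant over the coherence block, and it receives
\begin{equation}\label{eq:model}
y(s)=e^{\imath\phi(s)}\sum_u h_ux_u(s)+\upsilon(s)+\eta(s).
\end{equation}
The three imperfections are as follows:
\begin{enumerate}
\item The phase $\phi(s)$ has independent $\mathcal N(0,\delta)$ increments and is independent of the channels. Its initial value can be absorbed into the channels. With $q\triangleq e^{-\delta/2}\le 1$, we have $\E\{e^{\imath(\phi(s)-\phi(s'))}\}=q^{|s-s'|}$.
\item Given the channels and phases, the distortions $\upsilon(s)$ are independent over time and distributed as $\mathcal{CN}\big(0,\kappa^2\sum_u\E\{|x_u(s)|^2\}|h_u|^2\big)$.
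\item The receiver noise $\eta(s)\sim\mathcal{CN}(0,\sigma^2\xi)$, $\sigma^2>0$, is independent over time and of everything else.
\end{enumerate}
We assume $\xi\ge\xi_0$ for a constant $\xi_0>0$; the model in \cite{Source} has $\xi\ge1$. The effective channel at the data time is $g_u\triangleq e^{\imath\phi(t)}h_u$, and the average received power at that time is
\begin{equation}\label{eq:P}
P\triangleq(1+\kappa^2)S+\sigma^2\xi,\qquad S\triangleq\sum_up_u\lambda_u .
\end{equation}
Throughout, constants (including those in $\mathcal O$ and $\Theta$) are independent of $N$, $\kappa$, $\xi$, and $\delta$.

\section{Performance Analysis}

We first bound the correlations between the channel estimate and the channels. We then express the SINR through these correlations and read off the scaling law.

\subsection{Channel Estimation}

Let $G_{ss'}\triangleq\sum_u\lambda_ux_u(s)x_u^*(s')$ and note that $|G_{ss'}|\le S$. A pilot time with $G_{ss}=0$ carries only independent noise. We discard such times and keep the original labels of the others. By \eqref{eq:model}, the vector $\vect y$ of received pilots has covariance matrix $\bPsi$ and cross-covariances given by
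\begin{equation}\label{eq:cov}
\Psi_{ss'}=q^{|s-s'|}G_{ss'}+(\kappa^2G_{ss}+\sigma^2\xi)\,1_{\{s=s'\}},
\qquad
\E\{\vect yg_u^*\}=\lambda_u\vect D\vect x_u,
\end{equation}
where $\vect D\triangleq\diag(q^{t-s})_s$. The pilots received at other antennas have zero mean and are independent of $(g_1,\vect y)$. Hence, the linear minimum mean square error (LMMSE) estimate of $g_1$ is \cite[Ch.~12]{Kay}
\begin{equation}\label{eq:lmmse}
v=\vect a^\Hm\vect y,\qquad \bPsi\vect a=\lambda_1\vect D\vect x_1 .
\end{equation}
Its correlations with the effective channels are
\begin{equation}\label{eq:c}
c_u\triangleq\E\{v^*g_u\}=\lambda_1\lambda_u\,\vect x_u^\Hm\vect D\bPsi^{-1}\vect D\vect x_1 .
\end{equation}
By the orthogonality principle, $\E\{|v|^2\}=c_1$ and the mean square error is $\lambda_1-c_1$.

\begin{lemma}\label{lem:second}
The correlations satisfy $c_1=\Theta(q^{2(t-b)}/P)$ and $|c_u|=\mathcal O(c_1)$ for all $u$.
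\end{lemma}

\begin{proof}
The estimate $v$ is at least as accurate as the LMMSE estimate based on $y(b)$ alone. Therefore,
\[
c_1\ge\frac{|\E\{y(b)g_1^*\}|^2}{\Psi_{bb}}\ge\lambda_1^2|x_1(b)|^2\,\frac{q^{2(t-b)}}{P}.
\]
It remains to show that $|c_u|=\mathcal O(q^{2(t-b)}/P)$ for all $u$. The first term of $\bPsi$ in \eqref{eq:cov} is a covariance matrix. Comparing the second with $P=\kappa^2S+(S+\sigma^2\xi)$ gives
\begin{equation}\label{eq:floor}
\bPsi\succeq\mu P\,\vect I
\end{equation}
for the constant $\mu=\min\{\min_sG_{ss}/S,\ \sigma^2\xi_0/(S+\sigma^2\xi_0)\}\in(0,1)$. Now consider $\vect M\triangleq\vect D\bPsi\vect D^{-1}/P$. Its entries $q^{s'-s}\Psi_{ss'}/P$ have modulus at most one, since $|\Psi_{ss'}|\le q^{|s-s'|}P$, and $\det\vect M=\det(\bPsi/P)\ge\mu^B$. By Cramer's rule, $\vect M^{-1}=\mathcal O(1)$. The claim follows from
\[
c_u=\frac{\lambda_1\lambda_u}{P}\,\vect x_u^\Hm\vect M^{-1}\vect D^2\vect x_1
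\qquad\text{and}\qquad
\|\vect D^2\vect x_1\|\le q^{2(t-b)}\|\vect x_1\| . \qedhere
\]
\end{proof}

In words, the whole pilot sequence is worth only a constant factor more than its last non-zero symbol, and pilot contamination cannot outgrow the useful signal. The conjugation by exponential weights is the device of Combes and Thomas \cite{CT}. It is only needed when $b<B$; for $b=B$, the upper bound is immediate from \eqref{eq:c} and \eqref{eq:floor}.

\subsection{Achievable SINR}

Let $\vect v,\vect g_u,\boldsymbol\upsilon\in\mathbb C^N$ collect $v$, $g_u$, and $\upsilon(t)$ from all antennas, so that $\vect v$ is the MRC filter. The scaling law concerns the quantity \cite[Eq.~(8)]{Source}
\begin{equation}\label{eq:sinr}
\SINR(t)\triangleq\frac{p_1|\E\{\vect v^\Hm\vect g_1\}|^2}
{\sum_up_u\E\{|\vect v^\Hm\vect g_u|^2\}-p_1|\E\{\vect v^\Hm\vect g_1\}|^2+\E\{|\vect v^\Hm\boldsymbol\upsilon|^2\}+\sigma^2\xi\,\E\{\|\vect v\|^2\}} .
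\end{equation}
It enters the achievable user rate through $\log_2(1+\SINR(t))$, but only its definition is needed here. The next lemma is the main simplification.

\begin{lemma}\label{lem:two}
For all hardware parameters, there is a $\theta\in[1,2]$ such that
\begin{equation}\label{eq:key}
\frac1{\SINR(t)}=\sum_{u\ne1}\frac{p_u|c_u|^2}{p_1c_1^2}+\frac{\theta P}{Np_1c_1}.
\end{equation}
\end{lemma}

\begin{proof}
Without changing the joint distribution, we write the pilot distortion as $\upsilon(s)=\kappa\sum_uh_ux_u(s)z_u(s)$, with new independent variables $z_u(s)\sim\mathcal{CN}(0,1)$. Then $v$ is affine in each channel. That is, for a fixed $u$,
\[
v=\alpha h_u+\beta,\qquad \alpha=\sum_sa_s^*x_u(s)\big(e^{\imath\phi(s)}+\kappa z_u(s)\big),
\]
where $(\alpha,\beta,\phi(t))$ is independent of $h_u$. Put $d_u\triangleq\lambda_u^2\E\{|\alpha|^2\}$ and average over $h_u$. Odd moments vanish and $\E\{|h_u|^4\}=2\lambda_u^2$, so
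\[
c_u=\lambda_u\E\{\alpha^*e^{\imath\phi(t)}\},\qquad
\lambda_u\E\{|v|^2\}=d_u+\lambda_u\E\{|\beta|^2\},\qquad
\E\{|vh_u|^2\}=2d_u+\lambda_u\E\{|\beta|^2\}.
\]
Together with $\E\{|v|^2\}=c_1$ and the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:sandwich}
\E\{|vh_u|^2\}=\lambda_uc_1+d_u,\qquad |c_u|^2\le d_u\le\lambda_uc_1 .
\end{equation}
Each inner product in \eqref{eq:sinr} is a sum of $N$ independent and identically distributed terms. Thus, $\E\{\vect v^\Hm\vect g_1\}=\E\{\|\vect v\|^2\}=Nc_1$ and
\begin{equation}\label{eq:sums}
\E\{|\vect v^\Hm\vect g_u|^2\}=N^2|c_u|^2+N(\lambda_uc_1+d_u-|c_u|^2),\qquad
\E\{|\vect v^\Hm\boldsymbol\upsilon|^2\}=N\kappa^2\sum_up_u(\lambda_uc_1+d_u).
\end{equation}
The numerator of \eqref{eq:sinr} is therefore $N^2p_1c_1^2$, and the denominator is
\[
N^2\sum_{u\ne1}p_u|c_u|^2+NPc_1+N\sum_up_u\big((1+\kappa^2)d_u-|c_u|^2\big).
\]
By \eqref{eq:sandwich}, the last sum lies between $0$ and $(1+\kappa^2)Sc_1\le Pc_1$.
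\end{proof}

The first term in \eqref{eq:key} is the pilot contamination and the second is the effective noise. With ideal hardware we have $d_u=|c_u|^2$ and $\theta=1$. The phase fluctuations and the dependence between distortion and channels can thus add at most a factor of two to what second-order statistics predict. We claim no novelty for the product form of the distortion: multiplicative impairment models appear in \cite{Gustavsson} and, as far as we recall, a representation of this kind is used in \cite[Sec.~6]{Book}. Its purpose here is to give the inequalities in \eqref{eq:sandwich}.

The closed forms of \cite{Source} are by-products. Equation \eqref{eq:lmmse}, applied at each antenna, is Theorem~1 of that paper. Its Theorem~2 is \eqref{eq:sums} and the two identities preceding it, once the definition of $d_u$ is written out as
\begin{equation}\label{eq:d}
d_u=\lambda_u^2\,\vect a^\Hm\vect X_u\vect a,\qquad
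[\vect X_u]_{ss'}=x_u(s)x_u^*(s')\big(q^{|s-s'|}+\kappa^21_{\{s=s'\}}\big).
\end{equation}

\subsection{Scaling Law on the Hardware Quality}

We now let the hardware degrade with $N$. An exponent whose initial value is zero has no effect on the system, and we take it to be zero. This can only make the condition below easier to satisfy.

\begin{theorem}\label{thm:law}
Let $\kappa^2=\kappa_0^2N^{\tau_1}$, $\xi=\xi_0N^{\tau_2}$, and $\delta=\delta_0(1+\tau_3\ln N)$, with non-negative exponents and initial values. Then $\SINR(t)$ has a limit in $[0,\infty]$ as $N\to\infty$. The limit is non-zero if and only if
\begin{equation}\label{eq:law}
\max(\tau_1,\tau_2)+\frac{\delta_0(t-b)}{2}\,\tau_3\le\frac12 .
\end{equation}
\end{theorem}

\begin{proof}
Inserting Lemma~\ref{lem:second} into Lemma~\ref{lem:two} gives a sum of two non-negative terms,
\begin{equation}\label{eq:order}
\frac1{\SINR(t)}=\mathcal O(1)+\Theta\!\left(\frac{P^2e^{\delta(t-b)}}{N}\right).
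\end{equation}
The second term has order $N^{2\max(\tau_1,\tau_2)+\delta_0\tau_3(t-b)-1}$. Hence, the SINR is bounded away from zero if \eqref{eq:law} holds, and tends to zero otherwise. As for convergence, \eqref{eq:cov}--\eqref{eq:c}, \eqref{eq:sums}, and \eqref{eq:d} show that the SINR is a rational function of $N$, $\kappa^2$, $\xi$, and $q$. Each of these is a constant times a real power of $N$. The SINR is thus a ratio of finite linear combinations of powers of $N$, and the leading terms determine a limit in $[0,\infty]$.

The statement in \cite{Source} also admits $\xi_0=0$, although its model does not. We used $\xi_0>0$ only to obtain \eqref{eq:floor}. If $\xi_0=0<\kappa_0$, that bound holds with $\mu=\kappa_0^2\min_sG_{ss}/((1+\kappa_0^2)S)$. If $\xi_0=\kappa_0=0<\delta_0\tau_3$, it holds for large $N$, since $P=S$ and $\bPsi\to\diag(G_{ss})_s$. In the remaining case no parameter depends on $N$, so \eqref{eq:law} holds and \eqref{eq:key} has constant coefficients with $c_1>0$, which gives a non-zero limit. (If $\bPsi$ is then singular, $\vect a$ is any solution of \eqref{eq:lmmse}.)
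\end{proof}

For $b=B$, condition \eqref{eq:law} is \eqref{eq:original}. This includes all pilots of constant modulus, such as the columns of a Fourier matrix. The limit can be infinite, as it is for a single UE with fixed hardware. By \eqref{eq:key} and \eqref{eq:order}, it is finite if another UE reuses the pilot of UE~1 or if equality holds in \eqref{eq:law}.

Equation \eqref{eq:order} also explains the shape of the law. The power $P$ is paid twice, once in estimation and once in detection, which is the mechanism behind the square-root power scaling in \cite{Ngo,Hoydis}. The factor $e^{\delta(t-b)}$ is the cost of the age of the last pilot symbol. Since the constants are uniform, power laws are not essential: for arbitrary sequences of parameters with $\xi\ge1$, the SINR stays bounded away from zero exactly when $(\kappa^2+\xi)^2e^{\delta(t-b)}=\mathcal O(N)$.

\section{Numerical Examples}\label{sec:examples}

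Two small systems, evaluated exactly from \eqref{eq:sums} and \eqref{eq:d}, illustrate the results. In both, $L=1$ and $\lambda_u=p_u=\sigma^2=\xi=1$.

First, let $K=B=1$, $x_1(1)=1$, and $\delta=0$. Then $P=2+\kappa^2$, $c_1=1/P$, and $d_1=(1+\kappa^2)/P^2$, so that
\[
\theta=1+\frac{\kappa^2}{2+\kappa^2},\qquad
\SINR(t)=\frac{N}{2(1+\kappa^2)(2+\kappa^2)} .
\]
The interval $[1,2]$ in Lemma~\ref{lem:two} can therefore not be shortened. With $\kappa^2=N^{\tau_1}$, the limit is $\infty$, $1/2$, or $0$ when $\tau_1$ is below, equal to, or above $1/2$, respectively.

Next, let $K=B=2$, $t=3$, and $\kappa=0$, with the temporally orthogonal pilots $\vect x_1=[1\ 0]^{\mathrm T}$ and $\vect x_2=[0\ 1]^{\mathrm T}$. Choose $\tau_1=\tau_2=0$ and $\delta_0=\tau_3=1$, which satisfies \eqref{eq:original} and gives $q^2=1/(eN)$. Here $P=3$, $\bPsi=2\vect I$, $c_1=q^4/2$, $d_1=q^4/4$, and $c_2=d_2=0$. Consequently,
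\[
\SINR(3)=\frac{Nq^4}{7-q^4}=\frac{N}{7e^2N^2-1}\to0 .
\]
This agrees with Theorem~\ref{thm:law}, since $b=1$, and shows that $b$ cannot be replaced by $B$ for arbitrary pilots. The correction is small for realistic oscillators. With the values $B=8$ and $\delta_0=4.7\cdot10^{-5}$ from \cite{Source}, the left-hand sides of \eqref{eq:original} and \eqref{eq:law} differ by at most $1.7\cdot10^{-4}\,\tau_3$.

\section{Conclusion}

The hardware scaling law of \cite{Source} follows from two facts about one antenna. The channel estimate has variance of order $e^{-\delta(t-b)}/P$, and its correlation with every channel is at most of that order. The fourth-order moments affect the effective noise by a factor between one and two. These facts replace the term-by-term asymptotic analysis of the SINR. Because they determine the order of the effective noise from both sides, they give the exact threshold for MRC with any non-zero pilot sequence.

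\end{document}
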